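\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\def\Rq{\mathbb{R}_q}
\def\Sq{\mathbb{S}_q}
\def\pa{\partial}
\def\Tr{{\rm Tr}}
\def\noi{\noindent}
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par\medskip}

\begin{document}

\title{On the Integration of Forms \\ on Twisted Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aschieri and Bonechi \cite{AB} proved that the differential forms on a
twisted sphere, together with the integral induced by the Haar functional,
are a {\it cycle} in the sense of Connes. We give a short proof of this
theorem from the commutation relations alone. A single integration by parts
formula shows that the integral is well defined, and that the integral of a
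form $\omega$ depends only on the form $d\omega$ on the ambient plane.
Stokes' theorem thus becomes $d^2=0$. The proof needs no quantum group, no
identities for the deformed epsilon tensor and no comparison with the
commutative sphere. The same formula gives the charge of the instanton
projector on even spheres.
\end{abstract}

\section{Introduction}

In noncommutative geometry the role of a closed oriented manifold is played
by a {\it cycle} \cite{ConnesBook}. A cycle of dimension $N$ is a
differential graded algebra $(\bigoplus_{k=0}^N\Omega_k,d)$ with a linear
functional $\int$ on $\Omega_N$ that vanishes on exact forms and on graded
commutators. Its character is a cyclic cocycle on $\Omega_0$, and can be
paired with $K$--theory.

The twisted spheres $\Sq^N$ of Connes and Landi \cite{CL} and of Connes and
Dubois-Violette \cite{CDV} are among the basic examples. Aschieri and Bonechi
\cite{AB} obtained a calculus on $\Sq^N$ as a quotient of the calculus on the
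twisted plane $\Rq^{N+1}$. They defined an integral through powers of the
Laplacian $\Delta$, and proved that the result is a cycle
\cite[Theorem 7]{AB}. In their proof a recursion for $\Delta^n$ shows that
the Haar functional descends to the sphere. Contraction identities for the
deformed epsilon tensor give the volume form. A second iteration, in which
$\Delta$ is moved through an expression in that tensor, gives Stokes'
theorem. A criterion from \cite{ConnesBook} then extends the trace property
from functions to forms.

The other known approach is by deformation. The calculus is a twist of the
commutative one \cite{CDV}, and a torus invariant closed graded trace remains
one after twisting, see \cite{Landi,Yamashita}. This is quick if the integral
is defined to be the classical one. To obtain the theorem of \cite{AB} in
this way, one has to construct the twist and match it with the defining
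relations and with the Laplacian. One then needs Pizzetti's formula (see
\cite{DBS}) to recognize the round measure, and finally the classical Stokes
theorem. For the standard, untwisted, quantum spheres Steinacker
\cite{Steinacker} has a short proof of Stokes' theorem. It relies on $d$
being a graded commutator with a $1$--form, which is no longer true in the
twisted case.

In this note we derive the theorem directly from the formula
$$
h(x^{a'}f)=h_B(\pa_af)~,
$$
where $h$ is the Haar functional and $h_B$ is $h$ rescaled in each degree.
This is the divergence theorem for the unit ball, and its proof is one
commutator. Taking $f=x^ag$ shows that $h$ descends to the sphere. Read as a
statement on forms, it says that the integral factors through $d$, and is
therefore closed.

The ingredients have precedents. The Laplacian formula for $h$ on quantum
spheres is in \cite{Steinacker}, where it is traced back to Fiore, and the
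commutator $[\Delta,x^a]$ is used in \cite{AB}. Algebraic integration by parts
underlies Gaussian integration on quantum planes \cite{KM}. Closest to our
Lemma \ref{parts} is the Green formula of De Bie and Sommen for the superball
\cite[Section 6]{DBS}, which is proved by the same commutation. The argument
by weights for the trace property is the usual one for twists, and is given
for functions in \cite{AB}. Our contribution is the observation that the
divergence formula holds unchanged on $\Rq^{N+1}$, and that it replaces all
the other computations listed above.

In Section 2 we recall the calculus on the plane. In Section 3 we prove the
integration by parts formula, and in Section 4 we deduce the theorem. The
last section is an application, which recovers the instanton charge computed
in \cite{AB}. No result of the cited papers is used in the proofs.

\section{Twisted Planes and Spheres}

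Fix $N\geq1$. Indices run from $1$ to $N+1$, we set $a'=N+2-a$, and all sums
are written explicitly. The deformation parameters are complex numbers
$q_{ab}$ of modulus one such that
\begin{equation}\label{q}
q_{aa}=1~,\qquad q_{ba}=q_{ab'}=q_{ab}^{-1}~,\qquad
q_{ab}=1~\mbox{ if }~b=b'~.
\end{equation}
(In \cite{AB} the last condition is contained in the relation
$\prod_aq_{ab}=1$.) The algebra $\Omega=\bigoplus_k\Omega_k$ of forms on the
twisted plane has generators $x^a\in\Omega_0$, $dx^a\in\Omega_1$ and
relations
\begin{equation}\label{rel}
x^ax^b=q_{ab}\,x^bx^a~,\quad dx^a\,x^b=q_{ab}\,x^b\,dx^a~,\quad
dx^a\,dx^b=-q_{ab}\,dx^b\,dx^a~.
\end{equation}
We omit the wedge symbol. The twisted plane is $\Rq^{N+1}=\Omega_0$, and the
twisted sphere is $\Sq^N=\Rq^{N+1}/(c-1)$, where $c=\sum_ax^{a'}x^a$. The
degree of a function is its degree as a polynomial in the $x^a$.

\medskip
\noi{\bf Differential Calculus}\\
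Sorting a word in the generators produces one scalar factor for each inverted
pair of letters, independently of the order of the moves, and a word with a
repeated $dx^a$ is zero. Hence the ordered monomials are a basis, and $\Omega$
is a free right $\Omega_0$--module on the increasing products of the $dx^a$.
In particular $\Omega_{N+1}$ is free on
$$
V=i^{[\frac{N+1}{2}]}\,dx^1\cdots dx^{N+1}~,
$$
where the bracket in the exponent is the integer part. The graded derivation
$x^a\mapsto dx^a\mapsto0$ preserves (\ref{rel}), and so defines $d$ with
$d^2=0$. Partial derivatives are defined by $df=\sum_adx^a\,\pa_af$.
Comparing coefficients in $d(x^bf)=dx^bf+x^bdf$ and in $d^2f=0$ gives the
operator identities
\begin{equation}\label{weyl}
\pa_a\,x^b=\delta_a^b+q_{ba}\,x^b\pa_a~,\qquad
\pa_a\pa_b=q_{ab}\,\pa_b\pa_a~.
\end{equation}
By the first one, $E=\sum_ax^a\pa_a$ satisfies $Ex^b=x^b(E+1)$, so $E$ is
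multiplication by the degree. Thus, for $f$ homogeneous,
\begin{equation}\label{euler}
\sum_a\pa_a(x^af)=(N+1+\deg f)\,f~.
\end{equation}
Since $q_{aa'}=1$, we also have $dc=2\sum_adx^a\,x^{a'}$.

\medskip
\noi{\bf Weights}\\
Let $m=[\frac{N+1}{2}]$, let $\varepsilon_1,\ldots,\varepsilon_m$ be the
standard basis of $\mathbb{Z}^m$, and put $\varepsilon_{a'}=-\varepsilon_a$
(so $\varepsilon_a=0$ if $a=a'$). Give $x^a$ and $dx^a$ the weight
$\varepsilon_a$. Then $d$ preserves weights and $\pa_a$ shifts them by
$-\varepsilon_a$. By (\ref{q}) the bicharacter
$\chi(\mu,\nu)=\prod_{a,b\leq m}q_{ab}^{\,\mu_a\nu_b}$ satisfies
$\chi(\varepsilon_a,\varepsilon_b)=q_{ab}$ for all $a,b$, and
$\chi(\mu,-\mu)=1$. Therefore (\ref{rel}) extends to
\begin{equation}\label{comm}
\alpha\beta=(-1)^{kl}\chi(\mu,\nu)\,\beta\alpha
\end{equation}
for $\alpha\in\Omega_k$ of weight $\mu$ and $\beta\in\Omega_l$ of weight
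$\nu$. In particular $c$, $dc$ and $V$, which have weight zero, are central in
the graded sense, and $dc\,dc=0$.

\section{The Haar Functional}

Let $\Delta=\sum_a\pa_a\pa_{a'}$. The linear functional $h$ on $\Rq^{N+1}$ is
zero in odd degrees, and for $f$ homogeneous of degree $2n$ it is
\begin{equation}\label{haar}
h(f)=\lambda_n\,\Delta^nf~,\qquad
\lambda_n=\frac{1}{2^n\,n!\,(N+1)(N+3)\cdots(N+2n-1)}~,
\end{equation}
with $\lambda_0=1$.\footnote{This is the functional of \cite{AB}. The product
in $\lambda_n$ is printed there as starting from $N$. It has to start from the
dimension of the plane, here $N+1$, in order that $h(c)=1$.} We define a
second linear functional by setting, for $f$ homogeneous,
$$
h_B(f)=\frac{h(f)}{N+1+\deg f}~.
$$
In the commutative case the denominator comes from the radial integration,
and $h_B$ is the integral over the unit ball.

\begin{lemma}\label{parts}
For every $f\in\Rq^{N+1}$ and every index $a$,
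\begin{equation}\label{ibp}
h(x^{a'}f)=h_B(\pa_af)~.
\end{equation}
\end{lemma}
{\it Proof}. By (\ref{weyl}) and $q_{as}q_{as'}=1$, the operator
$\pa_s\pa_{s'}$ commutes with every $\pa_a$, and
$\pa_s\pa_{s'}x^a=x^a\pa_s\pa_{s'}+\delta^a_{s'}\pa_s+\delta^a_s\pa_{s'}$.
Summing over $s$ we get $[\Delta,\pa_a]=0$ and $[\Delta,x^{a'}]=2\pa_a$, and
so
$$
[\Delta^n,x^{a'}]=2n\,\Delta^{n-1}\pa_a~.
$$
If $f$ has even degree, both sides of (\ref{ibp}) vanish. If $f$ has degree
$2n-1$, then $\Delta^nf=0$ and
$$
h(x^{a'}f)=2n\lambda_n\,\Delta^{n-1}\pa_af
=\frac{\lambda_{n-1}\,\Delta^{n-1}\pa_af}{N+2n-1}=h_B(\pa_af)~.
$$
\fidi

Applying (\ref{ibp}) and then (\ref{euler}) to a homogeneous $f$ we find
\begin{equation}\label{descends}
h(cf)=\sum_ah_B\big(\pa_a(x^af)\big)=(N+1+\deg f)\,h_B(f)=h(f)~.
\end{equation}
Hence $h$ descends to $\Sq^N$, where it is called the {\it Haar functional}.

\section{The Cycle over $\Sq^N$}

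As in \cite{AB}, the forms on the sphere are
$$
\Omega(\Sq^N)=\Omega/J~,\qquad J=J_1+J_2~,
$$
$$
J_1=(c-1)\,\Omega~,\qquad J_2=\{\omega\in\Omega\,:\,\omega\,dc=0\}~.
$$
We write $[\omega]$ for the class of $\omega$. Both $J_1$ and $J_2$ are graded
ideals, because $c$ and $dc$ are graded central. We have $dJ_2\subset J_2$
because $d(\omega\,dc)=d\omega\,dc$, and $dJ_1\subset J$ because
$dc\,\Omega\subset J_2$. Thus $\Omega(\Sq^N)$ is a differential graded
algebra. It vanishes above degree $N$, since $\Omega_{N+1}\subset J_2$. Its
degree zero part is $\Sq^N$: if $f\,dc=0$ for a function $f$, then
$x^{a}f=0$ for all $a$, and so $f=(1-c)f\in J_1$.

The integral of \cite{AB} is defined, for $\omega\in\Omega_N$, by
\begin{equation}\label{int}
\int[\omega]=h(f_\omega)~,\qquad\mbox{where}\quad
{\textstyle\frac12}\,\omega\,dc=f_\omega V~.
\end{equation}
The right hand side vanishes on $J_2$ by definition, and on $J_1$ by
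(\ref{descends}). So the integral is well defined.

\begin{proposition}\label{div}
Let $\omega\in\Omega_N$ and write $d\omega=Vg$. Then
$$
\int[\omega]=(-1)^N\,h_B(g)~.
$$
\end{proposition}
{\it Proof}. Let $\omega_a$ be the product of all the $dx^b$ with $b\neq a$,
normalized so that $\omega_a\,dx^b=\delta_a^b\,V$. Write
$\omega=\sum_a\omega_af^a$. Since $dc$ commutes with functions,
$$
{\textstyle\frac12}\,\omega\,dc=V\sum_ax^{a'}f^a~,\qquad
d\omega=(-1)^N\,V\sum_a\pa_af^a~.
$$
Now apply Lemma \ref{parts} to each $f^a$. \fidi

The choice $f^a=x^a$ gives the volume form of the sphere. Its integral is
$h(c)=1$, so the functional (\ref{int}) is not zero. We can now prove the
theorem of Aschieri and Bonechi.

\begin{theorem}\label{cycle}
$(\Omega(\Sq^N),d,\int)$ is a cycle of dimension $N$ over $\Sq^N$. That is,
for all $\theta\in\Omega_{N-1}$, $\alpha\in\Omega_k$ and
$\beta\in\Omega_{N-k}$,
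$$
\int d[\theta]=0~,\qquad
\int[\alpha][\beta]=(-1)^{k(N-k)}\int[\beta][\alpha]~.
$$
\end{theorem}
{\it Proof}. The first identity is Proposition \ref{div} with
$\omega=d\theta$, for which $g=0$.

For the second, we may assume that $\alpha$ and $\beta$ have weights $\mu$ and
$\nu$. If $\mu+\nu=0$, then $\alpha\beta=(-1)^{k(N-k)}\beta\alpha$ by
(\ref{comm}). Otherwise both integrals vanish. Indeed $f_{\alpha\beta}$ and
$f_{\beta\alpha}$ have weight $\mu+\nu\neq0$, and $h$ is zero on such
functions, because $\Delta$ preserves weights and constants have weight zero.
\fidi

\begin{remark}{\rm
The invariance and the positivity of $h$, which are also proved in \cite{AB},
are not part of the theorem and were not needed. Neither was the condition
$|q_{ab}|=1$. The proof is valid for any nonzero parameters satisfying
(\ref{q}). \fidi}
\end{remark}

\section{Charge of the instanton bundle on $\Sq^{2n}$}

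Proposition \ref{div} also computes integrals. To illustrate this let $N=2n$,
and recall the instanton projector of \cite{CL,CDV} in the form given in
\cite{AB}. Put
$$
D_{ab}=\begin{pmatrix}-q_{ab}&0\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
and let $Z_a$ be $Z$ acting on the $a$--th factor of
$(\mathbb{C}^2)^{\otimes n}$. For $a\leq n$ set
$$
\gamma^a=\sqrt2\;D_{a1}\otimes\cdots\otimes D_{a,a-1}\otimes L\otimes
1\otimes\cdots\otimes1~,\qquad\gamma^{a'}=(\gamma^a)^\dagger~,
$$
and let $\gamma^{n+1}=Z_1\cdots Z_n$. Multiplying factor by factor, with
$LD_{ab}=-q_{ab}D_{ab}L$, one finds
\begin{equation}\label{cliff}
\gamma^a\gamma^b+q_{ba}\,\gamma^b\gamma^a=2\delta_{ab'}~,\qquad
[\gamma^{a'},\gamma^a]=2Z_a\quad(a\leq n)~.
\end{equation}
Hence $X=\sum_a\gamma^{a'}x^a$ satisfies $X^2=c$, and $e=\frac12(1+[X])$ is a
projector over $\Sq^{2n}$. The character of the cycle is normalized in
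\cite{AB} as
$$
\tau(a_0,\ldots,a_{2n})=\frac{2^{n+1}\,n!}{i^n\,(2n)!}
\int a_0\,da_1\cdots da_{2n}~,
$$
and the charge of $e$ is the Chern--Connes pairing
$\langle e,\tau\rangle=\frac1{n!}\,\tau(\Tr\,e^{\otimes 2n+1})$.

\begin{proposition}[{\cite[Section 6]{AB}}]
$\langle e,\tau\rangle=1$.
\end{proposition}
{\it Proof}. The form $\Tr\,e(de)^{2n}$ is the class of
$\omega=2^{-2n-1}\,\Tr\,(1+X)(dX)^{2n}$, and
$d\omega=2^{-2n-1}\,\Tr\,(dX)^{2n+1}$.

Let $\xi_a=\gamma^{a'}dx^a$. By (\ref{rel}) and (\ref{cliff}), $\xi_a$ and
$\xi_b$ commute unless $b=a'$. So $dX$ is the sum of the commuting elements
$\xi_{n+1}$ and $\eta_a=\xi_a+\xi_{a'}$, $a\leq n$. They satisfy
$\xi_{n+1}^2=0$, $\eta_a^2=2Z_a\,dx^adx^{a'}$ and $\eta_a^3=0$. Only one term
of the multinomial expansion survives:
$$
(dX)^{2n+1}=\frac{(2n+1)!}{2^n}\,\xi_{n+1}\,\eta_1^2\cdots\eta_n^2
=(2n+1)!\;dx^{n+1}\prod_{a\leq n}dx^adx^{a'}\cdot{\bf 1}~,
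$$
where ${\bf 1}$ is the identity matrix of size $2^n$. For $a\leq n$ the block
$dx^{a+1}\cdots dx^{(a+1)'}$ is odd and has weight zero, so it anticommutes
with $dx^a$. It follows that
$$
dx^{n+1}\prod_{a\leq n}dx^adx^{a'}=(-1)^n\,dx^1\cdots dx^{2n+1}=i^n\,V~.
$$
Therefore $d\omega=2^{-n-1}\,i^n\,(2n+1)!\;V$. Since $h_B(1)=1/(2n+1)$,
Proposition \ref{div} gives $\int[\omega]=2^{-n-1}\,i^n\,(2n)!$, which is the
claim. \fidi

\begin{thebibliography}{99}

\bibitem{AB} P.~Aschieri and F.~Bonechi,
``On the noncommutative geometry of twisted spheres,''
Lett.\ Math.\ Phys.\ {\bf 59} (2002) 133 [math.QA/0108136].

\bibitem{ConnesBook} A.~Connes, ``Noncommutative Geometry''.
Academic Press (1994).

\bibitem{CDV} A.~Connes and M.~Dubois-Violette,
``Noncommutative finite-dimensional manifolds. I. Spherical manifolds and
related examples,'' Commun.\ Math.\ Phys.\ {\bf 230} (2002) 539
[math.QA/0107070].

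\bibitem{CL} A.~Connes and G.~Landi,
``Noncommutative manifolds, the instanton algebra and isospectral
deformations,'' Commun.\ Math.\ Phys.\ {\bf 221} (2001) 141
[math.QA/0011194].

\bibitem{DBS} H.~De Bie and F.~Sommen,
``Spherical harmonics and integration in superspace,''
J.\ Phys.\ A {\bf 40} (2007) 7193 [arXiv:0705.3148].

\bibitem{KM} A.~Kempf and S.~Majid,
``Algebraic $q$-integration and Fourier theory on quantum and braided
spaces,'' J.\ Math.\ Phys.\ {\bf 35} (1994) 6802 [hep-th/9402037].

\bibitem{Landi} G.~Landi, ``Examples of noncommutative instantons,''
math/0603426.

\bibitem{Steinacker} H.~Steinacker,
``Integration on quantum Euclidean space and sphere in $N$ dimensions,''
J.\ Math.\ Phys.\ {\bf 37} (1996) [q-alg/9506020].

\bibitem{Yamashita} M.~Yamashita,
``Monodromy of the Gauss--Manin connection for deformation by group
cocycles,'' arXiv:1207.6687.

\end{thebibliography}
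\end{document}
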